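\documentclass[12pt]{article}
\usepackage{amsmath}
\title{On the absence of saturation of the Kelvin-Helmholtz instability in superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superfluid Kelvin-Helmholtz criterion is extended from the flat interface to periodic two-dimensional stationary interfaces of arbitrary amplitude and slope. If only one superfluid moves with respect to the container, as in the experiments on the AB interface in $^3$He, we prove that above the linear threshold none of these states is stable, even if overhangs are allowed. For single-valued profiles the same holds when the second superfluid moves slowly enough, and for any ratio of the two flows stability is lost before the velocities reach $4.3$ times their critical values. With arbitrarily weak friction the instability is exponential.
\end{abstract}

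PACS: 47.20.Ma, 67.57.Np, 68.05.$-$n

\vskip 5mm

{\bf 1.~Kelvin-Helmholtz (KH) threshold and finite corrugations.}
Two superfluids can slide along their common boundary without dissipation. Let $\rho_1,\rho_2$ be their superfluid densities and $v_1,v_2$ their velocities in the frame of the container. Volovik \cite{Volovik} showed that the flat interface is stable as long as
\begin{equation}
P_1+P_2\le\sqrt{\sigma F}~,\qquad P_a=\tfrac12\rho_av_a^2~.
\label{Flat}
\end{equation}
Here $\sigma>0$ is the surface tension and $F>0$ is the restoring force, gravitational or magnetic. The first unstable ripplon has the wave number $k_0=\sqrt{F/\sigma}$. Related criteria are known for the free surface \cite{Korshunov} and for multicomponent condensates \cite{Abanin}. Equation (\ref{Flat}) describes the onset of vortex injection through the AB interface in rotating $^3$He, where to a good approximation only the B phase moves with respect to the container \cite{Blaauwgeers,Eltsov}.

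These criteria refer to the flat interface. They do not say at which velocity nondissipative sliding becomes impossible, because the growth could stop at a static corrugation. There are many candidates. The stationary states are the gravity-capillary waves whose phase velocity is zero in the container frame. They form global branches \cite{Ambrose}, which include overhanging profiles \cite{Akers}.

At small amplitude the answer follows from the theory of interfacial waves. The quartic term in the energy changes sign at the density ratio $(21-8\sqrt5)/11\approx0.283$ \cite{Dias}, whose role is played here by $P_2/P_1$ (we take $P_2\le P_1$). Above this ratio the instability saturates at small amplitude. Below it the nonlinearity is destabilizing, and the amplitude equations describe an explosive growth which takes them out of their range of validity \cite{Kuznetsov,Zubarev}. At large amplitude there are exact time-dependent solutions without gravity and surface tension \cite{Lushnikov}, and simulations of Bose condensates \cite{Takeuchi}. The second variation of the energy has been studied for water waves without surface tension \cite{Shargorodsky,Kogelbauer}. With surface tension, conditions for stability at fixed momentum are known \cite{Mielke}, but friction with the container does not conserve momentum. We know of no earlier stability criterion for this problem which covers all amplitudes.

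Here we derive such a criterion, Eq.(\ref{Criterion}) below. Let $\langle z^2\rangle$ be the mean square displacement of the interface. We show that every stable stationary interface, overhanging or not, obeys
\begin{equation}
(P_1-P_2)^2+F^2\langle z^2\rangle\le\sigma F~,
\label{Main1}
\end{equation}
and that every stable single-valued interface obeys the stronger inequality
\begin{equation}
(P_1-P_2)^2+4P_1P_2\,e^{-9k_0^2\langle z^2\rangle}+F^2\langle z^2\rangle\le\sigma F~.
\label{Main2}
\end{equation}
The criterion (\ref{Flat}) is the case $\langle z^2\rangle=0$ of Eq.(\ref{Main2}). For $P_2=0$, Eq.(\ref{Main1}) says that when the flat interface loses stability, no other stable state is left.

\smallskip
{\bf 2.~Stationary states of the curved interface.}
We use the model of Ref.\cite{Volovik} without expanding in the amplitude. The liquids are deep, incompressible and for the moment isotropic. The superflow is potential and does not cross the interface, and the normal components are at rest in the container frame. Nothing depends on the coordinate $y$.

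The interface is a smooth curve $C$ without self-intersections in the $(x,z)$-plane. Liquid 1 occupies the region $\Omega_1$ below it, and liquid 2 the region $\Omega_2$ above it. The curve has an arbitrary period $\ell$ in $x$, and the length of one period is $L\ge\ell$. We denote the arclength by $s$ and $d/ds$ by a prime. The tangent is $(\cos\theta,\sin\theta)$, the normal is ${\bf n}=(-\sin\theta,\cos\theta)$, and the curvature is $\kappa=\theta'$. Averages are defined by
\begin{equation}
\langle g\rangle=\frac1\ell\int_C g\,dx=\frac1\ell\int_0^L g\cos\theta\,ds~,
\end{equation}
and the origin of $z$ is chosen so that $\langle z\rangle=0$. On overhangs $dx$ is negative. Nevertheless $\langle z^2\rangle>0$ for every curved interface: by Green's theorem $\ell\langle z^2\rangle=2\int|z|\,dxdz$, where the integral is over the parts of $\Omega_1$ with $z>0$ and of $\Omega_2$ with $z<0$.

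In the absence of phase slips the velocity potentials are $v_ax+\Phi_a$, with fixed $v_a$ and periodic $\Phi_a$. Up to a constant, the free energy per period is
\begin{equation}
{\cal F}=\sigma L+\frac F2\int_Cz^2dx+\sum_{a=1,2}\frac{\rho_a}2\int_{\Omega_a}\left(2v_a\partial_x\Phi_a+|\nabla\Phi_a|^2\right)dxdz~.
\label{FreeEnergy}
\end{equation}
The free energy of a given shape is the minimum over $\Phi_a$. The minimizing $\Phi_a$ is harmonic and, with a proper additive constant, decays exponentially far from $C$. The corresponding flow is tangent to $C$. We denote its tangential velocity by $u_a(s)$ and put $p_a=\rho_au_a^2/2$. A normal displacement $\eta(s)$ of the interface gives
\begin{equation}
\delta{\cal F}=\int R\,\eta\,ds~,\qquad R=p_1-p_2-\sigma\kappa-B~,\qquad B\equiv P_1-P_2-Fz~.
\label{FirstVariation}
\end{equation}
At fixed volumes of the liquids, the interface is stationary if $R$ is constant.

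This constant is found from the classical momentum-flux (Rellich) identity. The complex velocity $w_a=v_a+\partial_x\Phi_a-i\partial_z\Phi_a$ is a periodic analytic function of $Z=x+iz$, equal to $u_ae^{-i\theta}$ on $C$. Moving the contour to infinity we have $\int_Cw_a^2dZ=v_a^2\ell$, and the real part of this equation is $\langle p_a\rangle=P_a$. Also $\langle\kappa\rangle=0$, since $\kappa\,dx=d\sin\theta$. Thus $\langle R\rangle=0$, and the stationary states obey
\begin{equation}
p_1-p_2-\sigma\kappa=B~.
\label{Bernoulli}
\end{equation}

Let us perturb such a state. The perturbation may have any period $NL$ with integer $N$, in which case the integrals are taken over $N$ cells. The second variation of the free energy is $Q\{\eta\}=\int\eta\,\hat Q\eta\,ds$, where $\hat Q\eta=\delta R$. The geometric quantities change by $\delta\kappa=\eta''+\kappa^2\eta$ and $\delta z=\eta\cos\theta$. The stream function $\psi_a$ is harmonic and is constant on $C$, so that on $C$ one has $\partial_n\psi_a=u_a$ and $\partial_n^2\psi_a=\kappa u_a$. It must remain constant on the displaced curve. Hence, up to a constant, $\delta\psi_a=-\chi_a$, where $\chi_a$ is the bounded harmonic function in $\Omega_a$ with
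\begin{equation}
\chi_a|_C=u_a\eta~.
\label{Chi}
\end{equation}
This gives $\delta p_a=2\kappa p_a\eta-\rho_au_a\partial_n\chi_a$. The normal ${\bf n}$ is outward for $\Omega_1$ and inward for $\Omega_2$, and Green's formula yields
\begin{equation}
\begin{split}
Q\{\eta\}={}&\int\Bigl[\sigma|\eta'|^2+\bigl(F\cos\theta-\sigma\kappa^2+2\kappa(p_1-p_2)\bigr)|\eta|^2\Bigr]ds\\
&-\sum_a\rho_a\int_{\Omega_a}|\nabla\chi_a|^2dxdz~.
\end{split}
\label{Q}
\end{equation}
On the flat interface the eigenvalues of $\hat Q$ are $F+\sigma k^2-2|k|(P_1+P_2)$, as in Ref.\cite{Volovik}.

We call a stationary state {\it stable} if $Q\{\eta\}\ge0$ for all $N$ and all real $\eta$ with $\int\eta\,ds=0$. Any metastable state must have this property.

The constraint on $\eta$ can be dropped. A rigid vertical shift changes neither $p_a$ nor $\kappa$, so that $\hat Q\cos\theta=F$. For any real $\eta$ put $m=(N\ell)^{-1}\int\eta\,ds$. Then $\eta-m\cos\theta$ satisfies the constraint, and
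\begin{equation}
Q\{\eta\}=Q\{\eta-m\cos\theta\}+FN\ell\,m^2~.
\end{equation}
We may also use complex $\eta$, because $Q\{\eta\}=Q\{{\rm Re}\,\eta\}+Q\{{\rm Im}\,\eta\}$.

\smallskip
{\bf 3.~Thermodynamic criterion for an arbitrary shape.}
The destabilizing last term of Eq.(\ref{Q}) is nonlocal and depends on the unknown shape. For a complex perturbation it can be estimated by a local one. We use the inequality between the gradient energy and the Jacobian, familiar from the Belavin-Polyakov bound \cite{Belavin}. From $|\partial_x\chi\pm i\partial_z\chi|^2\ge0$ one has
\begin{equation}
|\nabla\chi|^2\ge2\left|{\rm Im}(\partial_x\chi^*\,\partial_z\chi)\right|~.
\end{equation}
The form $2\,{\rm Im}(\partial_x\chi^*\partial_z\chi)\,dx\wedge dz$ is the differential of ${\rm Im}(\chi^*d\chi)$, and we apply the Stokes theorem. The lateral boundaries cancel by periodicity, and $\nabla\chi_a$ vanishes at infinity. Since $u_a$ in Eq.(\ref{Chi}) is real, the result for either liquid is
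\begin{equation}
\rho_a\int_{\Omega_a}|\nabla\chi_a|^2dxdz\ge\left|\int2p_a\,{\rm Im}(\eta^*\eta')\,ds\right|~.
\label{Jacobian}
\end{equation}
For $\eta=fe^{i\alpha}$ with real $f(s)$ and $\alpha(s)$ we obtain
\begin{equation}
\begin{split}
Q\{\eta\}\le\int\Bigl[\sigma f'^2+f^2\bigl(&\sigma\alpha'^2-2(p_1+p_2)\alpha'\\
&+F\cos\theta-\sigma\kappa^2+2\kappa(p_1-p_2)\bigr)\Bigr]ds~.
\end{split}
\label{Local}
\end{equation}

Let $f$ have period $L$. We adjust the wave number of the trial ripplon to the local flow:
\begin{equation}
\alpha'=\frac{p_1+p_2}\sigma+\delta~,\qquad|\delta|\le\frac\pi{NL}~,
\label{Phase}
\end{equation}
where the constant $\delta$ is chosen so that $e^{i\alpha}$ has period $NL$. The terms with $\alpha'$ in Eq.(\ref{Local}) then give $\sigma\delta^2-(p_1+p_2)^2/\sigma$. They combine with the curvature terms:
\begin{equation}
(p_1+p_2)^2+\sigma^2\kappa^2-2\sigma\kappa(p_1-p_2)=(p_1-p_2-\sigma\kappa)^2+4p_1p_2~.
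\label{Square}
\end{equation}
By Eq.(\ref{Bernoulli}), the square on the right is $B^2$. The curvature, however large, has dropped out:
\begin{equation}
\sigma Q\{\eta\}\le N\int_0^L\Bigl[\sigma^2f'^2+\bigl(\sigma F\cos\theta-B^2-4p_1p_2+\sigma^2\delta^2\bigr)f^2\Bigr]ds~.
\label{FiniteN}
\end{equation}
Letting $N\to\infty$ we find that a stable interface must satisfy
\begin{equation}
\int_0^L\Bigl[\sigma^2f'^2+\bigl(\sigma F\cos\theta-(P_1-P_2-Fz)^2-4p_1p_2\bigr)f^2\Bigr]ds\ge0
\label{Criterion}
\end{equation}
for every real $f$ of period $L$. In other words, a one-dimensional Schr\"odinger operator on the interface must have no negative levels. For the flat interface its potential is $\sigma F-(P_1+P_2)^2$. We then recover Eq.(\ref{Flat}), and at the threshold Eq.(\ref{Phase}) gives the wave number $k_0$.

The choice $f=1$ gives $\int_0^L(B^2+4p_1p_2)\,ds\le\sigma F\ell$. Since $B^2\ge B^2\cos\theta$ and $\langle z\rangle=0$, it follows that
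\begin{equation}
(P_1-P_2)^2+F^2\langle z^2\rangle+\frac4\ell\int_0^Lp_1p_2\,ds\le\sigma F~.
\label{Mean}
\end{equation}
The integral is nonnegative, and this proves Eq.(\ref{Main1}).

\smallskip
{\bf 4.~Single moving superfluid.}
Let $v_2=0$. Then Eq.(\ref{Main1}) reads
\begin{equation}
\left(\frac{v_1}{v_c}\right)^4+k_0^2\langle z^2\rangle\le1~,\qquad v_c^2=\frac2{\rho_1}\sqrt{\sigma F}~,
\label{Single}
\end{equation}
where $v_c$ is the threshold of the flat interface. {\it For $|v_1|>v_c$ there is no stable stationary interface of any period, amplitude or shape, and for $|v_1|=v_c$ the flat interface is the only one.} The bound on the velocity is exact, since the flat interface is stable for $|v_1|\le v_c$.

In a closed channel of length $\ell$ only the perturbations with $N=1$ are available. We then keep $\delta^2\le\pi^2/L^2$ in Eq.(\ref{FiniteN}). Because $L\ge\ell$, Eq.(\ref{Single}) holds with $1+(\pi/k_0\ell)^2$ on the right-hand side.

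The result extends to a uniform anisotropic superfluid with principal densities $\rho_x$ and $\rho_z$. Put $q=\sqrt{\rho_z/\rho_x}$ and use $z/q$ as the vertical coordinate. The free energy takes the form (\ref{FreeEnergy}) with $\rho_1=q\rho_x$, with $q^2F$ in place of $F$, and with the surface energy $\sigma\int\gamma\,ds$, where $\gamma^2=\cos^2\theta+q^2\sin^2\theta$. The capillary pressure is now $\tilde\sigma\kappa$, with the stiffness
\begin{equation}
\tilde\sigma(\theta)=\sigma\left(\gamma+\partial_\theta^2\gamma\right)=\sigma q^2/\gamma^3~.
\end{equation}
The mean pressure $\langle\tilde\sigma\kappa\rangle$ still vanishes, since $\tilde\sigma\kappa\,dx=\sigma\,d(\gamma\sin\theta+\cos\theta\,\partial_\theta\gamma)$. The variation of the pressure is $(\tilde\sigma\eta')'+\tilde\sigma\kappa^2\eta$. Thus Eqs.(\ref{Bernoulli})--(\ref{Square}) hold with $\tilde\sigma$ in place of $\sigma$, and $f=1$ gives $\int_0^L(B^2/\tilde\sigma)\,ds\le q^2F\ell$.

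If $q^2\ge2/3$, then $\gamma^2\ge1-\frac13\sin^2\theta\ge|\cos\theta|^{2/3}$, so that $1/\tilde\sigma\ge\cos\theta/\sigma q^2$. Hence $(q\rho_xv_1^2/2)^2\le\langle B^2\rangle\le q^4\sigma F$. For $\rho_z\ge\frac23\rho_x$ stability of any stationary interface therefore requires
\begin{equation}
\tfrac12\rho_x\sqrt{\rho_x/\rho_z}\;v_1^2\le\sqrt{\sigma F}~.
\end{equation}
This is again the linear threshold, in the form which corresponds to zero mass current through the interface (see Eqs.(7) and (8) of Ref.\cite{Eltsov}).

\smallskip
{\bf 5.~Two moving superfluids.}
We return to isotropic liquids and let both of them move. We now need a lower bound for the last term in Eq.(\ref{Mean}). A corrugation can reduce this term, because one liquid flows fast where the other is slow. We show that a strong reduction requires steep slopes, and that stability limits the slopes in terms of the amplitude.

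In this section the interface is single-valued, $z=\zeta(x)$ with $|\theta|<\pi/2$. We use units in which $\sigma=F=1$, and denote
\begin{equation}
Y=\langle z^2\rangle~,\qquad S_j=\frac1\ell\int_0^L\sin^j\theta\,ds~,\qquad T=\frac1\ell\int_0^L\theta\sin\theta\,ds~.
\end{equation}

The function $\psi_a/v_a$ is constant on $C$ and behaves as $z$ far from it, so $u_a/v_a>0$ by the Hopf lemma. Then ${\rm Re}(w_a/v_a)$ is positive on $C$, and by the maximum principle it is positive in $\Omega_a$. Thus $\ln(w_a/v_a)$ is analytic and periodic, vanishes at infinity, and equals $\ln(u_a/v_a)-i\theta$ on $C$. The real part of the equation $\int_C\ln(w_a/v_a)\,dZ=0$ is
\begin{equation}
\langle\ln(u_a/v_a)\rangle=-T~.
\end{equation}
The measure $dx$ is now positive, and the Jensen inequality gives
\begin{equation}
\frac1\ell\int_0^Lp_1p_2\,ds\ge\langle p_1p_2\rangle\ge e^{\langle\ln p_1p_2\rangle}=P_1P_2\,e^{-4T}~.
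\label{Overlap}
\end{equation}

To bound $T$ we combine a scaling argument of the Derrick type \cite{Derrick} with a slow modulation of the period, as in the Eckhaus instability \cite{Eckhaus}. Let
\begin{equation}
K_x=\sum_a\frac{\rho_a}{2\ell}\int_{\Omega_a}(\partial_x\Phi_a)^2dxdz~,\qquad
K_z=\sum_a\frac{\rho_a}{2\ell}\int_{\Omega_a}(\partial_z\Phi_a)^2dxdz~.
\end{equation}
Since the $\Phi_a$ minimize Eq.(\ref{FreeEnergy}), the term linear in $\Phi_a$ equals $-2\ell(K_x+K_z)$. Stretch the stationary configuration by the factor $\lambda$ along $x$ and by $\mu$ along $z$, and multiply $\Phi_a$ by $\nu$. The energy (\ref{FreeEnergy}) of one cell becomes $\ell{\cal E}$, where
\begin{equation}
\begin{split}
{\cal E}(\lambda,\mu,\nu)={}&\frac1\ell\int_0^L\sqrt{\lambda^2\cos^2\theta+\mu^2\sin^2\theta}\;ds+\frac12\lambda\mu^2Y\\
&-2\mu\nu(K_x+K_z)+\nu^2\left(\frac\mu\lambda K_x+\frac\lambda\mu K_z\right).
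\end{split}
\label{Scaled}
\end{equation}
A change of $\mu$ preserves the period. Therefore $\partial_\mu{\cal E}=0$ at $\lambda=\mu=\nu=1$, which gives the virial relation
\begin{equation}
K_x+3K_z=S_2+Y~.
\label{Virial}
\end{equation}

A uniform change of $\lambda$ is not an admissible perturbation, but a modulated one is. Take $k=2\pi/N\ell$ with $N\ge3$, a constant $\beta$, a small parameter $\tau$, and
\begin{equation}
\lambda=1+\tau\cos kx~,\qquad\mu=1+2\tau\cos kx~,\qquad\nu=1+\beta\tau\cos kx~.
\end{equation}
We move the point $(x,z)$ to $(x+\tau k^{-1}\sin kx,\ \mu z)$ and assign to it the potential $\nu\Phi_a(x,z)$. The new area element is $\lambda\mu\,dxdz$, the length element is $[\lambda^2+(\partial_x(\mu\zeta))^2]^{1/2}dx$, and the components of the new gradient are
\begin{equation}
\frac1\lambda\left(\nu\,\partial_x\Phi_a+\Phi_a\,\partial_x\nu-\frac{\nu\,\partial_x\mu}\mu\,z\,\partial_z\Phi_a\right),\qquad\frac\nu\mu\,\partial_z\Phi_a~.
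\end{equation}
The energy of this trial configuration is not less than the free energy of the deformed shape, and they coincide at $\tau=0$. For a stable state its second derivative at $\tau=0$ is therefore nonnegative.

In this derivative the terms containing $\partial_x\mu$ or $\partial_x\nu$ contribute $O(k)$ per cell, because $\Phi_a$ decays exponentially. The remaining integrand is the one for uniform stretching multiplied by $\cos^2kx$, and $\sum_{j=1}^N\cos^2k(x+j\ell)=N/2$. Dividing by $N$ and letting $N\to\infty$, we find that the second derivative of ${\cal E}(1+\tau,1+2\tau,1+\beta\tau)$ at $\tau=0$ is nonnegative:
\begin{equation}
S_2-S_4+8Y+(2\beta^2-4\beta-2)K_x+(2\beta^2-12\beta+4)K_z\ge0~.
\end{equation}
For $\beta=\sqrt{5/2}$ the last two terms equal $-c\,(K_x+3K_z)$, with $c=2\sqrt{10}-3\approx3.325$. The virial relation (\ref{Virial}) then eliminates the flow:
\begin{equation}
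(c-1)S_2+S_4\le(8-c)Y~.
\label{Slope}
\end{equation}

The expansion of $\theta\sin\theta$ in powers of $\sin^2\theta$ starts with $\sin^2\theta$ and has positive coefficients, whose sum is $\pi/2$. Hence
\begin{equation}
\theta\sin\theta\le\sin^2\theta+\left(\frac\pi2-1\right)\sin^4\theta\le\frac\pi{2c}\left[(c-1)\sin^2\theta+\sin^4\theta\right].
\end{equation}
In the second inequality the difference between the two sides is $\sin^2\theta\cos^2\theta$ multiplied by $\pi(c-1)/2c-1\approx0.098$. Using Eq.(\ref{Slope}) and $\pi(8-c)/2c\approx2.209$, we obtain
\begin{equation}
T\le\frac{\pi(8-c)}{2c}\,Y\le\frac94\,Y~.
\end{equation}
Together with Eqs.(\ref{Mean}) and (\ref{Overlap}) this proves Eq.(\ref{Main2}).

To see its consequences, put $P=P_1+P_2$ and $r=\sqrt{P_2/P_1}\le1$. For equal densities $r$ is the ratio of the two speeds. Equation (\ref{Main2}) takes the form
\begin{equation}
P^2\left[1-\epsilon\left(1-e^{-9Y}\right)\right]\le1-Y~,\qquad\epsilon=\frac{4r^2}{(1+r^2)^2}\le1~.
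\label{Reduced}
\end{equation}
The condition $\epsilon\le1/9$ is equivalent to
\begin{equation}
r\le3-2\sqrt2\approx0.17~.
\label{Ratio}
\end{equation}
In this case the square bracket, which is always positive, exceeds $1-Y$ for all $Y>0$. So every stable curved interface has $P<1$. {\it In the range (\ref{Ratio}) a stable single-valued stationary interface exists if and only if the linear criterion (\ref{Flat}) holds.} Some restriction on $r$ is needed, since for $r>\sqrt{0.283}\approx0.53$ the weakly nonlinear theory \cite{Dias} gives saturation.

For arbitrary $r$ the square bracket is at least $e^{-9Y}$, and thus $P^2\le(1-Y)e^{9Y}\le e^8/9$. In the original units, every stable single-valued interface obeys
\begin{equation}
P_1+P_2\le\frac{e^4}3\sqrt{\sigma F}~.
\label{Universal}
\end{equation}
The velocities cannot exceed their critical values by a factor larger than $e^2/\sqrt3<4.3$. This includes the symmetric case $P_1=P_2$, the analog of the flapping flag \cite{Volovik}, for which Eq.(\ref{Main1}) does not restrict the velocity. We do not claim that the constants in Eqs.(\ref{Ratio}) and (\ref{Universal}) are optimal.

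\smallskip
{\bf 6.~Matching thermodynamic and dynamic instabilities.}
For the flat interface, any friction with the container makes the dynamic threshold equal to the thermodynamic one \cite{Volovik}. Let us verify that a negative direction of $Q$ leads to growth for a curved interface too. As in Ref.\cite{Volovik}, we consider low temperature and add the friction force $-\Gamma\dot\eta$ per unit area, with $\Gamma>0$. We work with real functions of period $NL$ and zero mean, and with the scalar product $(g,h)=\int gh\,ds$.

The linearized kinematic condition is $\partial_n\delta\Phi_a=\dot\eta+(u_a\eta)'$. Let $\hat D_a$ be the operator which maps the outward normal derivative of a bounded harmonic function in $\Omega_a$ to its boundary value. It is bounded, symmetric and positive. The perturbation $\delta\Phi_a$ enters the Bernoulli equation as $\rho_a(\partial_t+u_a\partial_s)\delta\Phi_a$. The balance of pressures, projected on functions of zero mean, is then
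\begin{equation}
\begin{gathered}
\hat M\ddot\eta+(\hat G+\Gamma)\dot\eta+\hat Q\eta=0~,\\
\hat M=\sum_a\rho_a\hat D_a~,\qquad
\hat G=\sum_a\rho_a\left(\hat D_a\partial_su_a+u_a\partial_s\hat D_a\right).
\end{gathered}
\label{Dynamics}
\end{equation}
The operator $\hat G$ is antisymmetric. The energy $E=\frac12(\dot\eta,\hat M\dot\eta)+\frac12Q\{\eta\}$ therefore obeys $\dot E=-\Gamma\|\dot\eta\|^2$. This is the setting of the Kelvin-Tait-Chetaev theorem \cite{Krechetnikov}, and we adapt Chetaev's argument.

The operator $\hat Q$ equals $-\sigma\partial_s^2$ plus terms of lower order. It has a finite number of negative eigenvalues, with smooth eigenfunctions. Let $\eta_-$ be the projection of $\eta$ on their span, and put $W=-Q\{\eta_-\}\ge0$ and $I=(\eta_-,\hat M\dot\eta)$. Then $E\ge-W/2$. Since the span is finite-dimensional, $\|\eta_-\|^2$ and $\|\hat G\eta_-\|^2$ are bounded by a multiple of $W$. Equation (\ref{Dynamics}) gives
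\begin{equation}
\dot I=W+(\dot\eta_-,\hat M\dot\eta)+\bigl((\hat G-\Gamma)\eta_-,\dot\eta\bigr)\ge\tfrac12W-c_1\|\dot\eta\|^2~,
\end{equation}
where $c_1$, like $c_2$ and $c_3$ below, is a positive constant. For $J=(\Gamma/2c_1)I-E$ it follows that
\begin{equation}
\dot J\ge c_2\left(W+\|\dot\eta\|^2\right)~,\qquad J\le c_3\left(W+\|\dot\eta\|^2\right)~.
\end{equation}
If the state is not stable, we can start from $\dot\eta=0$ and $Q\{\eta\}<0$, so that $J(0)>0$. Then $J(t)\ge J(0)e^{c_2t/c_3}$, and $W+\|\dot\eta\|^2$ grows exponentially. Thus every stationary state which violates Eq.(\ref{Main1}), and every single-valued one which violates Eq.(\ref{Main2}), is linearly unstable for any $\Gamma>0$.

\smallskip
{\bf 7.~Nonlinear stage of instability.}
A moving interface loses energy to friction, so that saturation of the instability at fixed phase winding would require a stable static corrugation. For one moving superfluid we have shown that no such corrugation exists among the smooth periodic two-dimensional profiles. To come to rest in a stable state above $v_c$, the system has to leave this class, for example by detaching droplets or by emitting vortices. This is consistent with the droplet scenario proposed in Ref.\cite{Volovik}. It also agrees with the observation that vortices are injected at the linear threshold and bring the flow back below it \cite{Blaauwgeers,Eltsov}.

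Our argument does not describe the breakup itself, and does not prove that a singularity forms in finite time. It excludes the two-dimensional states as stable states of the three-dimensional liquid, but it does not treat stationary patterns which depend on $y$. Below the threshold it bounds the amplitude of any metastable corrugation, Eq.(\ref{Single}), without excluding one. It also remains to find how far beyond $r=0.17$ the criterion (\ref{Flat}) stays exact at all amplitudes.

\end{document}
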